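\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage[breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Spoly}{\mathcal{S}_{\textup{poly}}}

\begin{document}

\begin{abstract}
Mahatab, Pa\'nkowski and Vatwani showed that orthogonal $L$-functions from the Selberg class, with polynomial Euler product and few zeros in $\Re s\geq\sigma_0$, take extreme values at nearby points of the line $\Re s=\sigma_0\in(1/2,1)$. We give a short proof, which consists of one contour integral over a semicircle and one mean square. It also reduces the distance between the points from a power of $\log T$ to $4$.
\end{abstract}

\title[Joint extreme values of $L$-functions]{A short proof of the joint extreme value theorem for $L$-functions}
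\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Lower bounds for the maximum of the Riemann zeta-function on vertical lines in the critical strip go back to Titchmarsh. For fixed $\sigma\in(1/2,1)$ and real $\theta$, Montgomery \cite{montgomery} found arbitrarily large $t$ with
\[
\Re e^{-i\theta}\log\zeta(\sigma+it)\gg\frac{(\log t)^{1-\sigma}}{(\log\log t)^{\sigma}}.
\]
He expressed an average of $\log\zeta$ as a short sum over primes, and made that sum large by Diophantine approximation. A different route to large values is the resonance method of Soundararajan \cite{sound}. Aistleitner and Pa\'nkowski \cite{ap} applied both methods in the Selberg class, where they obtained bounds with $\log\log t$ in place of $(\log\log t)^\sigma$.

We work in the class $\Spoly$ of functions $L(s)$ with the following properties.
\begin{enumerate}[(i)]
\item {\bf Dirichlet series}: $L(s)=\sum_{n\geq1}a_L(n)n^{-s}$, with absolute convergence for $\Re s>1$.
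\item {\bf Analytic continuation}: $(s-1)^mL(s)$ is entire of finite order for some integer $m\geq0$.
\item {\bf Functional equation}: for some $Q,\lambda_j>0$, $\Re\mu_j\geq0$ and $|\omega|=1$, the finite product $\Phi(s)=L(s)Q^s\prod_j\Gamma(\lambda_js+\mu_j)$ satisfies $\Phi(s)=\omega\overline{\Phi(1-\overline s)}$.
\item {\bf Ramanujan hypothesis}: $a_L(n)\ll_\varepsilon n^\varepsilon$ for each $\varepsilon>0$.
\item {\bf Polynomial Euler product}: $L(s)=\prod_p\prod_{j=1}^{r_L}(1-\nu_{L,j}(p)p^{-s})^{-1}$ for $\Re s>1$.
\end{enumerate}
Two standard consequences will be used. The first is that $|\nu_{L,j}(p)|\leq1$, and so $|a_L(p)|\leq r_L$ (see \cite[Lemma 2.2]{steuding}). The second is that, for some constant $B=B(L)$,
\begin{equation}\label{growth}
L(\sigma+it)\ll|t|^B\qquad(\sigma\geq1/2,\ |t|\geq2)
\end{equation}
(see \cite[Theorem 6.8]{steuding}). As usual, $\log L(s)$ is defined by the Euler product for $\Re s>1$ and continued to the left along horizontal lines.

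Mahatab, Pa\'nkowski and Vatwani \cite{MPV} proved that several such functions take extreme values, in prescribed directions, at points close to each other. Their proof combines Montgomery's convolution formula, a Hahn--Banach argument, a lemma of Good \cite{good}, and Chen's quantitative Kronecker theorem \cite{chen}. Sourmelidis \cite[Theorem 1.3 and \S2.2]{sour} recently simplified it by giving each function its own range of primes. This removes the second and third ingredients, and even the need for orthogonality, but keeps the convolution formula and the quantitative Kronecker theorem. We prove the following result without any of the four.

\begin{theorem}\label{thm:main}
Fix $\sigma_0\in(1/2,1)$ and $L_1,\ldots,L_k\in\Spoly$. Suppose that there are $\kappa_1,\ldots,\kappa_k>0$ for which
\begin{equation}\label{orth}
\lim_{x\to\infty}\frac{\log x}{x}\sum_{p\leq x}a_{L_j}(p)\overline{a_{L_l}(p)}=
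\begin{cases}
\kappa_j&\text{if }j=l,\\
0&\text{if }j\neq l,
\end{cases}
\end{equation}
and that, for some $\delta>0$ and all $j$,
\begin{equation}\label{density}
\#\{\beta+i\gamma:L_j(\beta+i\gamma)=0,\ \beta\geq\sigma_0,\ 0\leq\gamma\leq T\}\ll T^{1-\delta}.
\end{equation}
Let $\theta_1,\ldots,\theta_k$ be real. If $T$ is large enough, then $[T,2T]$ contains points $t_1,\ldots,t_k$ with
\[
\Re e^{-i\theta_j}\log L_j(\sigma_0+it_j)\gg\frac{(\log T)^{1-\sigma_0}}{\log\log T},\qquad j=1,\ldots,k,
\]
and $|t_j-t_l|\leq4$ for all $j,l$.
\end{theorem}

This contains \cite[Theorem 1.1]{MPV}. There the sum in \eqref{orth} is assumed to equal $\kappa_j\operatorname{Li}(x)$ or $0$ up to $O(x/\log^Ax)$ for every $A$, and the bound obtained for $|t_j-t_l|$ is $2(\log T)^{(1+\sigma_0)/2}(\log\log T)^{1/2}$. The same bound appears in \cite[Theorem 1.3]{sour}. In some cases it is known that the points can be taken equal. Inoue and Li \cite{IL} proved this for Dirichlet $L$-functions, and Sourmelidis \cite[Theorem 1.2]{sour} treated $\theta_j\in\{0,\pi\}$ on lines strictly to the right of $\sigma_0$.

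The simplification has the following source. The proofs by Kronecker's theorem prescribe $p^{-it}$ for all the primes in the sum, which must therefore stop at $p\asymp\log T$. This is arranged with a modulated Fej\'er kernel, whose slow decay accounts for the distance between the points. We let the sum run up to a small power of $T$, and prescribe only the \emph{mean} of each $p^{-it}$ with respect to a weight. Since $\sum_pp^{-2\sigma_0}$ converges, all the deviations from the means together cost $O(1)$. For a sum of this length, a polynomial on $[-2,2]$ can serve as the kernel.

\section{Auxiliary lemmas}

Throughout, $\sigma_0\in(1/2,1)$ is fixed, $N$ is a large integer and $X=e^N$. Implied constants may depend on $\sigma_0$, $\delta$ and the $L$-functions. Put
\[
K(u)=C_N\Big(1-\frac{u^2}{4}\Big)^N,\qquad
w_p=\int_{-2}^2p^{-iu}K(u)\,du=\int_{-2}^2\cos(u\log p)K(u)\,du,
\]
where $C_N$ is chosen so that $\int_{-2}^2K(u)\,du=1$. Since $1-u^2/4\geq1-|u|/2$ on $[-2,2]$, we have $C_N\leq N$, and so $0\leq K(u)\leq Ne^{-Nu^2/4}$ there. Thus all but $o(1)$ of the mass of $K$ lies in $|u|\leq1/\log N$, where $\cos(u\log p)\geq\cos1>1/2$ for $p\leq N$. Hence, for large $N$,
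\begin{equation}\label{weights}
|w_p|\leq1\quad\text{for all }p,\qquad w_p\geq\tfrac12\quad\text{for }p\leq N.
\end{equation}

Our first lemma turns a local average of $\log L$ into a sum over primes.

\begin{lemma}\label{lem:average}
Let $L\in\Spoly$ and $t\geq10$. If $L(s)\neq0$ for $\Re s\geq\sigma_0$, $|\Im s-t|\leq4$, then
\[
\int_{-2}^2\log L(\sigma_0+it+iu)K(u)\,du=\sum_{p\leq X}\frac{a_L(p)w_p}{p^{\sigma_0+it}}+O\big(1+Ne^{-N/2}\log t\big).
\]
\end{lemma}

The plan of averaging $\log L$ against a non-negative kernel is retained from \cite{montgomery}. The kernel $K$ is Landau's \cite{landau}, and the estimate on the semicircle is modelled on Newman's proof of the prime number theorem \cite{newman}.

\begin{proof}
The logarithm of the Euler factor at $p$ satisfies, for $\sigma=\Re s\geq\sigma_0$,
\begin{equation}\label{factor}
\ell_p(s):=-\sum_{j=1}^{r_L}\log\Big(1-\frac{\nu_{L,j}(p)}{p^s}\Big)=\frac{a_L(p)}{p^s}+O(p^{-2\sigma})\ll p^{-\sigma}.
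\end{equation}
Write $s_0=\sigma_0+it$ and $z=v+iu$. The function
\[
g(z)=\log L(s_0+z)-\sum_{p\leq X}\ell_p(s_0+z)
\]
is holomorphic on the closed half-disc $|z|\leq2$, $v\geq0$. We claim that, for $v>0$ in this half-disc,
\begin{equation}\label{gbound}
g(z)\ll v^{-1}X^{1/2-v}\log t.
\end{equation}
If $v\geq1/2$, then
\[
g(z)=\sum_{p>X}\ell_p(s_0+z)\ll X^{1/2-v}\sum_pp^{-\sigma_0-1/2}\ll X^{1/2-v}.
\]
If $0<v<1/2$, the sum over $p\leq X$ is $\ll X^{1/2-v}$ in the same way. In this case we also apply the Borel--Carath\'eodory inequality \cite[\S5.5]{titch} to the circles with centre $2+i(t+u)$ and radii $2-\sigma_0$ and $2-\sigma_0-v$. The function $\log L$ is $O(1)$ at the centre, and its real part is at most $O(\log t)$ on the larger circle by \eqref{growth}. So $\log L(s_0+z)\ll v^{-1}\log t$, and \eqref{gbound} follows.

On the semicircle $|z|=2$, $v>0$, we have $|1+z^2/4|=|z(\overline z+z)|/4=v$. Since $X=e^N$ and $ve^{-v}\leq e^{-1}$, the bound \eqref{gbound} gives there
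\[
g(z)\Big(1+\frac{z^2}{4}\Big)^N\ll e^{N/2}(ve^{-v})^{N-1}\log t\ll e^{-N/2}\log t.
\]
By Cauchy's theorem, the integral of the left hand side from $-2i$ to $2i$ may be taken along this semicircle. Therefore
\[
\int_{-2}^2g(iu)K(u)\,du\ll Ne^{-N/2}\log t.
\]
Finally, $\int_{-2}^2\ell_p(s_0+iu)K(u)\,du=a_L(p)w_pp^{-s_0}+O(p^{-2\sigma_0})$ by \eqref{factor}, and these errors add up to $O(1)$.
\end{proof}

The second lemma lets us replace the numbers $p^{-it}$ by prescribed numbers $z_p$ in $k$ sums at once. We write $\|\cdot\|$ for the Euclidean norm on $\mathbb C^k$.

\begin{lemma}\label{lem:riesz}
For each prime $p\leq X$, let $c_p\in\mathbb C^k$ and $z_p\in\mathbb C$, where $|z_p|\leq1/2$ for $p\leq N$ and $z_p=0$ for $p>N$. Then every interval $I$ of length $e^{5N}$ contains a point $t$ with
\[
\Big\|\sum_{p\leq X}c_p(p^{-it}-z_p)\Big\|^2\leq2\sum_{p\leq X}\|c_p\|^2.
\]
\end{lemma}

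The weight $R$ in the proof is a Riesz product \cite{riesz}, and can also be viewed as a resonator. Bohr and Jessen \cite{BJ} used similar products to prove Kronecker's theorem. With free unimodular numbers in place of $p^{-it}$, inequalities of this shape are familiar from the theory of universality \cite[Chapter 5]{steuding}.

\begin{proof}
We may assume that $\sum_p\|c_p\|^2=1$. Let $F(t)$ denote the left hand side, and put
\[
Y_p=p^{-it}-z_p,\qquad R_p=1+z_pp^{it}+\overline{z_p}\,p^{-it}\geq0,\qquad R=\prod_{p\leq X}R_p=\prod_{p\leq N}R_p.
\]
It suffices to show that $\int_I(2-F)R\,dt>0$.

As polynomials in $p^{\pm it}$, the functions $R_p$, $Y_pR_p$ and $|Y_p|^2R_p$ have constant terms $1$, $0$ and $1-|z_p|^2$. By unique factorization, constant terms multiply over distinct primes. So $R$ has constant term $1$, while $Y_p\overline{Y_q}R$ has constant term $0$ if $p\neq q$ and at most $1$ if $p=q$. Since $F=\sum_{p,q}\langle c_p,c_q\rangle Y_p\overline{Y_q}$, the constant term of $(2-F)R$ is at least $1$.

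Every other term of $(2-F)R$ is a multiple of $(a/b)^{it}$ with distinct positive integers $a,b\leq X\prod_{p\leq N}p\leq4^NX$. For these,
\[
\Big|\int_I(a/b)^{it}\,dt\Big|\leq\frac{2}{|\log(a/b)|}\leq2\cdot4^NX.
\]
As $(\sum_p\|c_p\|)^2\leq X$, the absolute values of the coefficients add up to at most $(2+\frac94X)2^N\leq5\cdot2^NX$. Hence
\[
\int_I(2-F)R\,dt\geq e^{5N}-10\cdot8^Ne^{2N},
\]
which is positive for $N\geq3$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

We may assume that $\delta\leq1$. Take $N=\lfloor\frac{\delta}{6}\log T\rfloor$. The interval $[T,2T]$ contains $\gg T^{1-5\delta/6}$ disjoint closed intervals of length $e^{5N}+8$. By \eqref{density}, for large $T$ one of them contains the ordinate of no zero of any $L_j$ in $\Re s\geq\sigma_0$. Let $I$ be its middle part of length $e^{5N}$. Then Lemma \ref{lem:average} applies to every $L_j$ and every $t\in I$, with error term $O(1)$.

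Let $r=\max_jr_{L_j}$, and define
\[
c_p=\frac{w_p}{p^{\sigma_0}}\big(a_{L_1}(p),\ldots,a_{L_k}(p)\big)\quad(p\leq X),\qquad
z_p=\frac{(p/N)^{\sigma_0}}{4kr\,w_p}\sum_{l=1}^ke^{i\theta_l}\,\overline{a_{L_l}(p)}\quad(p\leq N),
\]
with $z_p=0$ for $p>N$. By \eqref{weights}, we have $|z_p|\leq1/2$ and $\sum_p\|c_p\|^2\leq kr^2\sum_pp^{-2\sigma_0}\ll1$. Let $t\in I$ be the point given by Lemma \ref{lem:riesz}. For each $j$, the two lemmas and \eqref{orth} yield
\begin{align*}
\int_{-2}^2\log L_j(\sigma_0+it+iu)K(u)\,du
&=\sum_{p\leq N}\frac{a_{L_j}(p)w_p}{p^{\sigma_0}}z_p+O(1)\\
&=\frac{1}{4krN^{\sigma_0}}\sum_{l=1}^ke^{i\theta_l}\sum_{p\leq N}a_{L_j}(p)\overline{a_{L_l}(p)}+O(1)\\
&=\Big(\frac{\kappa_je^{i\theta_j}}{4kr}+o(1)\Big)\frac{N^{1-\sigma_0}}{\log N}.
\end{align*}
Multiply by $e^{-i\theta_j}$ and take real parts. Since $K$ is a probability density on $[-2,2]$, some $t_j\in[t-2,t+2]\subseteq[T,2T]$ satisfies
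\[
\Re e^{-i\theta_j}\log L_j(\sigma_0+it_j)\geq\Big(\frac{\kappa_j}{4kr}+o(1)\Big)\frac{N^{1-\sigma_0}}{\log N}\gg\frac{(\log T)^{1-\sigma_0}}{\log\log T}.
\]
The point $t$ is the same for all $j$, so $|t_j-t_l|\leq4$. \qed

\begin{thebibliography}{99}

\bibitem{ap} C. Aistleitner and \L. Pa\'nkowski, \emph{Large values of $L$-functions from the Selberg class}, J. Math. Anal. Appl. \textbf{446} (2017), 345--364.

\bibitem{BJ} H. Bohr and B. Jessen, \emph{One more proof of Kronecker's theorem}, J. London Math. Soc. \textbf{7} (1932), 274--275.

\bibitem{chen} Y.-G. Chen, \emph{The best quantitative Kronecker's theorem}, J. London Math. Soc. (2) \textbf{61} (2000), 691--705.

\bibitem{good} A. Good, \emph{On the distribution of the values of Riemann's zeta-function}, Acta Arith. \textbf{38} (1981), 347--388.

\bibitem{IL} S. Inoue and J. Li, \emph{Simultaneous large values and dependence of Dirichlet $L$-functions in the critical strip}, arXiv:2211.15165.

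\bibitem{landau} E. Landau, \emph{\"Uber die Approximation einer stetigen Funktion durch eine ganze rationale Funktion}, Rend. Circ. Mat. Palermo \textbf{25} (1908), 337--345.

\bibitem{MPV} K. Mahatab, \L. Pa\'nkowski and A. Vatwani, \emph{Joint extreme values of $L$-functions}, Math. Z. \textbf{302} (2022), 1177--1190; arXiv:2001.09274.

\bibitem{montgomery} H. L. Montgomery, \emph{Extreme values of the Riemann zeta function}, Comment. Math. Helv. \textbf{52} (1977), 511--518.

\bibitem{newman} D. J. Newman, \emph{Simple analytic proof of the prime number theorem}, Amer. Math. Monthly \textbf{87} (1980), 693--696.

\bibitem{riesz} F. Riesz, \emph{\"Uber die Fourierkoeffizienten einer stetigen Funktion von beschr\"ankter Schwankung}, Math. Z. \textbf{2} (1918), 312--315.

\bibitem{sound} K. Soundararajan, \emph{Extreme values of zeta and $L$-functions}, Math. Ann. \textbf{342} (2008), 467--486.

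\bibitem{sour} A. Sourmelidis, \emph{Joint extreme values of $L$-functions on and off the critical line}, arXiv:2605.03665.

\bibitem{steuding} J. Steuding, \emph{Value-Distribution of $L$-Functions}, Lecture Notes in Math. 1877, Springer, Berlin, 2007.

\bibitem{titch} E. C. Titchmarsh, \emph{The Theory of Functions}, 2nd ed., Oxford University Press, 1939.

\end{thebibliography}

\end{document}
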